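\documentclass{amsart}

\usepackage[left=2.5cm, right=2.5cm, top=2cm, bottom=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bn}{\mathbf{n}}

\begin{document}

\title{One contour for the conifold periods of the quintic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\"onisch, Golyshev and Klemm proved that the mixed periods of the conifold fiber of the mirror quintic are integrals of three modular forms of weight four and level $50$. We give a simpler proof. Cauchy's beta integral, taken along its path of steepest descent, expresses all the required period functions through K3 periods at once, so that no monodromy in the modulus has to be computed. At the conifold the path becomes a vertical geodesic, and the period cocycles can be read off from one ideal quadrilateral. The argument also determines a constant that was previously known only numerically.
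\end{abstract}

\maketitle

\section{Introduction}

The quintic threefolds $X_\psi\subset\mathbb{P}^4$ defined by
\[
x_1^5+x_2^5+x_3^5+x_4^5+x_5^5\,=\,5\,\psi\,x_1x_2x_3x_4x_5
\]
acquire nodes at $\psi=1$. Schoen \cite{Schoen} showed that the middle cohomology of a resolution of $X_1$ belongs to the newform $f=q+q^2+7q^3-7q^4+7q^6+\cdots$ in $S_4(\Gamma_0(25))$. The corresponding statement for periods was found numerically in \cite{BKSZ}. It was proved by B\"onisch, Golyshev and Klemm \cite{BGK}, who built on the thesis \cite{Thesis} and on the method of fibering out from \cite{GZ}. Their result concerns nine numbers that describe the periods of $X_\psi$ as $\psi\to1$. Six of them are integrals between cusps of three modular forms $f_{50}$, $F_{50}$, $g_{50}$. The other three are regularized integrals of the same forms between two CM points.

The proof in \cite{BGK} starts from a contour integral for the holomorphic period and reaches the other periods by monodromy. This requires following a cocycle on a sphere with eight punctures while five of them are braided, and then reducing its $21$ parameters to three. We show that this step can be dropped. For a suitable contour $C$, which does not depend on $\psi$, the three period functions that contain the nine numbers are
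\[
\begin{pmatrix}\Pi_1\\ \Pi_2\\ \Pi_3-\frac12\Pi_2\end{pmatrix}
\,=\,(2\pi i)^2\int_C
\begin{pmatrix}1\\ \sigma\\ \frac54(1-2\sigma^2)\end{pmatrix}
E(\sigma)\,\frac{\dd t}{t\,(1-t)}\, .
\]
Here $E$ is the Eisenstein series of weight two and level two, and $\sigma$ is the modular parameter of a K3 surface, which is purely imaginary along $C$. The last two rows of the integrand are regular where the contour is pinched, so they can simply be evaluated at $\psi=1$.

Section~\ref{sec:periods} defines the nine numbers, and Section~\ref{sec:contour} derives the formula above from Cauchy's beta integral. Section~\ref{sec:modularity} deduces both theorems of \cite{BGK}, the first from three linear equations and the second from two elementary integrals. One of the three equations also gives the value of the constant $\alpha_{\mathrm b}$, for which \cite{BGK} offers numerical evidence. Appendix~\ref{sec:appendix} proves two identities between modular forms that are stated in \cite{BGK} without proof. No result of \cite{BGK} is assumed, and every computation can be done by hand.

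Several ideas are taken from \cite{BGK}: the fibration by $t(1-t)^4$ (see also \cite{DM}), its modular parametrization, the treatment of derivatives by partial integration, the constraint that an involution puts on a cocycle, and the cutting of the contour near the pinch. Related residue integrals are used in \cite{ZagierODE, GLRT}. The Gamma-normalized Frobenius series goes back to \cite{HKTY}, and the trigonometric form of $C$ is familiar from the Fuss--Catalan distributions \cite{HM}. The quadrilateral and trace relations are in the spirit of Manin's modular symbols \cite{Manin}. The modular equation we use is a form of the resolvent in Hermite's solution of the quintic equation \cite[Chapter~7]{PS}.

\section{The mixed periods at the conifold point}
\label{sec:periods}

Put $z=(5\psi)^{-5}$ and $\Theta=z\,\frac{\dd}{\dd z}$. The periods of the mirror of $X_\psi$ are annihilated by
\[
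\mathcal L\,=\,\Theta^4-5^5z\,(\Theta+\tfrac15)(\Theta+\tfrac25)(\Theta+\tfrac35)(\Theta+\tfrac45)\, .
\]
For $0<z<m^{-m}$ and small $\rho$ consider the series
\[
\Phi_m(z,\rho)\,=\,\sum_{n\ge0}\frac{\Gamma(m(n+\rho)+1)}{\Gamma(n+\rho+1)^m}\,z^{n+\rho}\, ,
\]
whose first coefficient is
\begin{equation}\label{eq:gamma}
\frac{\Gamma(1+m\rho)}{\Gamma(1+\rho)^m}\,=\,1-\frac{m(m-1)}{48}\,(2\pi i\rho)^2+O(\rho^3)\, .
\end{equation}
Dividing $\Phi_5$ by this coefficient gives $\varpi_1+\varpi_2\rho+\varpi_3\rho^2+\varpi_4\rho^3+\cdots$, where $\varpi_1,\dots,\varpi_4$ is the Frobenius basis of $\mathcal L$. The integral basis of periods of \cite{CdOGP}, normalized as in \cite{BGK}, consists of
\[
\Pi_1=(2\pi i)^3\varpi_1\, ,\qquad \Pi_2=(2\pi i)^2\varpi_2\, ,\qquad
\Pi_3=\tfrac{50}{24}(2\pi i)^3\varpi_1+\tfrac12(2\pi i)^2\varpi_2-5\,(2\pi i)\,\varpi_3
\]
and the period over the vanishing cycle, which we do not need. By \eqref{eq:gamma},
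\begin{equation}\label{eq:Phi5}
(2\pi i)^3\,\Phi_5\,=\,\Pi_1+(2\pi i\rho)\,\Pi_2-\tfrac15(2\pi i\rho)^2\,(\Pi_3-\tfrac12\Pi_2)+O(\rho^3)\, .
\end{equation}

Write $5^5z=1-\delta=e^{-s}$ and $\kappa=2\pi i\sqrt5$. At $\delta=0$ the operator $\mathcal L$ has a basis of solutions $1+O(\delta^3)$, $\delta^2+O(\delta^3)$, $\nu=\delta+O(\delta^2)$ and $\nu\log\delta+O(\delta^3)$. The nine \emph{mixed periods} are defined by
\begin{equation}\label{eq:mixed}
\bPi\,:=\,\begin{pmatrix}\Pi_1\\ \Pi_2\\ \Pi_3-\frac12\Pi_2\end{pmatrix}
\,=\,\begin{pmatrix}b&d&c\\ w_+&e_+&a_+\\ w_-&e_-&a_-\end{pmatrix}
\begin{pmatrix}1\\ \delta^2\\ \nu\end{pmatrix}
-\begin{pmatrix}\kappa\\0\\0\end{pmatrix}\nu\log\delta+O(\delta^3)\, .
\end{equation}
The logarithmic term is classical \cite{CdOGP}, and our computations will recover it.

We have $e^s\mathcal L=(e^s-1)\partial_s^4+2\partial_s^3-\frac75\partial_s^2+\cdots$. If $\nu=s+\nu_2s^2+\cdots$, then $1/s$ has the coefficient $2\nu_2-\frac25$ in $e^s\mathcal L(\nu\log s)$, and so $\nu_2=\frac15$. Therefore the operators
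\[
\mathcal D_f=1\, ,\qquad \mathcal D_F=\tfrac12\partial_s^2-\tfrac15\partial_s\, ,\qquad \mathcal D_g=\partial_s\, ,
\]
evaluated at $s=0$, extract $w_\pm$, $e_\pm$ and $a_\pm$ from the last two rows of $\bPi$. The first row is
\[
\Pi_1=b+(c-\kappa\log s)(s+\tfrac15s^2)+(d+\tfrac12\kappa)\,s^2+O(s^3\log s)\, ,
\]
so that for $s\downarrow0$
\begin{equation}\label{eq:firstrow}
\mathcal D_f\Pi_1=b+o(1)\, ,\qquad
\mathcal D_F\Pi_1=d+\kappa\Big(\frac25-\frac1{2s}\Big)+o(1)\, ,\qquad
\mathcal D_g\Pi_1=c-\kappa\,(\log s+1)+o(1)\, .
\end{equation}

\section{Fibering out along one contour}
\label{sec:contour}

The series $\Phi_4$ generates the periods of a family of K3 surfaces, which is parametrized by $G=\Gamma_0^*(2)$. We use the following classical facts; for the last one see \cite{BBG} and \cite[\S5.4]{Zagier123}.
\begin{itemize}
\item[-] The group $G$ is the triangle group generated by $T\sigma=\sigma+1$ and $W\sigma=-1/(2\sigma)$. The involution $W$ fixes $\sigma_0=i/\sqrt2$, and $TW$ has order four and fixes $(1+i)/2$. The $G$-translates of the imaginary axis cut the upper half-plane into ideal quadrilaterals. The orbit $G\sigma_0$ consists of one point on each edge and lies in $\operatorname{Im}\sigma\le1/\sqrt2$.
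\item[-] The Hauptmodul $1/t_2=e^{-2\pi i\sigma}+104+O(e^{2\pi i\sigma})$ of $G$ vanishes at $(1+i)/2$. It increases from $256$ to $\infty$ on the vertical ray above $\sigma_0$.
\item[-] The Eisenstein series $E=1+24\,e^{2\pi i\sigma}+\cdots\in M_2(\Gamma_0(2))$ vanishes at $(1+i)/2$ and satisfies $E(W\sigma)=-2\sigma^2E(\sigma)$. On the ray above $\sigma_0$ it equals $\Phi_4(t_2,0)={}_3F_2(\frac14,\frac12,\frac34;1,1;256\,t_2)$, and $\sigma E$ and $\sigma^2E$ solve the same third order equation in $t_2$.
\end{itemize}
Since $\log t_2=2\pi i\sigma+O(t_2)$, the Frobenius basis of this equation is $(2\pi i\sigma)^kE/k!$ with $k=0,1,2$. With \eqref{eq:gamma} we get
\begin{equation}\label{eq:Phi4}
\Phi_4(t_2(\sigma),\rho)\,=\,E(\sigma)\,\Big(1+(2\pi i\rho)\,\sigma-\tfrac14(2\pi i\rho)^2(1-2\sigma^2)\Big)+O(\rho^3)\, .
\end{equation}
We parametrize the ray by $u=-\log(256\,t_2)>0$ and set
\[
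\bR(u)\,=\,(R_1,R_2,R_3)^{\mathsf T}\,=\,E(\sigma)\,\big(1,\ \sigma,\ \tfrac54(1-2\sigma^2)\big)^{\mathsf T}\, .
\]
The function $\sqrt u$ is a local coordinate at $\sigma_0$, and $W$ changes its sign. Both $\sigma E$ and $(1-2\sigma^2)E$ are invariant under $W$. Hence \emph{$R_2$ and $R_3$ are holomorphic at $u=0$.}

\subsection*{The integral formula}
Let $C$ be the curve
\[
t=\frac{\sin\theta}{\sin5\theta}\,e^{4i\theta}\, ,\qquad 1-t=\frac{\sin4\theta}{\sin5\theta}\,e^{-i\theta}\qquad\Big(-\frac\pi5<\theta<\frac\pi5\Big)\, .
\]
It comes from infinity in the direction $e^{-4\pi i/5}$, crosses the real axis at $1/5$ and leaves in the direction $e^{4\pi i/5}$. The polynomial $P(t)=5^5\,t(1-t)^4/4^4$ is positive on $C$. Its only critical point on $C$ is $1/5$, where $P=1$. Thus
\[
\xi=\sqrt{\log P(t)}\, ,
\]
taken with the sign of $\theta$, identifies $C$ with the real line and is a holomorphic coordinate at $t=1/5$.

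Cauchy's beta integral \cite[\S5.12]{DLMF} states that for $\operatorname{Re}\lambda>-1/5$
\[
\frac1{2\pi i}\int_{1/5-i\infty}^{1/5+i\infty}t^{-\lambda-1}(1-t)^{-4\lambda-1}\,\dd t\,=\,\frac{\Gamma(5\lambda+1)}{\Gamma(\lambda+1)\,\Gamma(4\lambda+1)}\, .
\]
We may move the line to $C$, where $t^{-\lambda}(1-t)^{-4\lambda}=(t(1-t)^4)^{-\lambda}$ with the real logarithm. Take $\lambda=n+\rho$, multiply by the $n$-th term of $\Phi_4(z,\rho)$ and sum over $n$. For $s>0$ and small $\rho$ the $n$-th integrand is $O(e^{-ns}|t|^{-2+5|\rho|})$, so
\[
\Phi_5(z,\rho)\,=\,\frac1{2\pi i}\int_C\Phi_4\Big(\frac{e^{-s-\xi^2}}{256},\rho\Big)\,K_f\, ,\qquad K_f=\frac{\dd t}{t\,(1-t)}\, .
\]
Comparing the coefficients of $1$, $\rho$, $\rho^2$ by means of \eqref{eq:Phi5} and \eqref{eq:Phi4} gives the formula of the introduction:
\begin{equation}\label{eq:main}
\bPi\,=\,(2\pi i)^2\int_C\bR(s+\xi^2)\,K_f\, .
\end{equation}
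On $C$ we have $K_f=\dd\log|t/(1-t)|+5i\,\dd\theta$. The first summand contributes nothing, by the symmetry $\theta\mapsto-\theta$. Since $R_2/i$ and $R_3$ are positive, it follows that
\begin{equation}\label{eq:nonzero}
w_+\in\mathbb R\smallsetminus\{0\}\, ,\qquad w_-\in i\,\mathbb R\smallsetminus\{0\}\, .
\end{equation}

\subsection*{Derivatives}
Let $C$ make a small detour around $t=1/5$, on either side and inside the disc $|\xi|<\sqrt s$. Differentiating \eqref{eq:main} in $s$ and integrating by parts replaces a differential $K$ by $DK=-\dd(K/\dd\log P)$. There are no boundary terms, because $\bR$ and its derivatives grow at most like $\log^2|t|$ and $K/\dd\log P=O(1/t)$. From $\dd\log P=(1-5t)K_f$ we find
\[
K_g:=DK_f=-\dd\,\frac1{1-5t}\, ,\qquad
K_F:=\tfrac12DK_g-\tfrac15K_g=\frac{7+20t+25t^2}{2\,(1-5t)^4}\,\dd t\, ,
\]
and therefore
\begin{equation}\label{eq:derivatives}
\mathcal D_\phi\bPi\,=\,(2\pi i)^2\int_C\bR(s+\xi^2)\,K_\phi\qquad(\phi=f,F,g)\, .
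\end{equation}
In the last two rows the detour can be kept fixed as $s\to0$. These rows are thus holomorphic at $s=0$, and \eqref{eq:derivatives} holds for them at $s=0$.

\subsection*{Expansions at $\boldsymbol{t=1/5}$}
With $X=1-5t$ we have
\[
\xi^2=\log(1-X)+4\log(1+X/4)=-\tfrac58X^2\,(1+\tfrac12X+\tfrac{13}{32}X^2+\cdots)\, ,
\]
whence $1/X=i\sqrt{5/8}\,(\xi^{-1}-\frac7{40}\xi)+\frac14+O(\xi^2)$. Using $D(\xi^k\dd\xi)=\frac{1-k}2\,\xi^{k-2}\dd\xi$ we obtain
\begin{equation}\label{eq:kernels}
\frac{(2\pi i)^2}{\sqrt2\,\pi}\,K_g=-\frac\kappa2\,\big(\xi^{-2}+O(1)\big)\,\dd\xi\, ,\qquad
\frac{(2\pi i)^2}{\sqrt2\,\pi}\,K_F=-\frac{3\kappa}8\,\big(\xi^{-4}-\tfrac5{24}\xi^{-2}+O(1)\big)\,\dd\xi\, .
\end{equation}

Clausen's formula gives $E={}_2F_1(\frac18,\frac38;1;e^{-u})^2$. Gauss's connection formula \cite[\S15.10]{DLMF} and the reflection formula for $\Gamma$ turn this into
\begin{equation}\label{eq:Elocal}
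E\,=\,\frac{(\mu\,y_1-y_2)^2}{\sqrt2\,\pi\,\mu}\, ,\qquad \mu=\frac{\Gamma(\frac18)^2\,\Gamma(\frac38)^2}{4\sqrt2\,\pi^2}\, ,
\end{equation}
where
\begin{align*}
y_1&={}_2F_1(\tfrac18,\tfrac38;\tfrac12;1-e^{-u})=1+\tfrac3{32}u+\cdots\, ,\\
y_2&=\sqrt{1-e^{-u}}\ {}_2F_1(\tfrac58,\tfrac78;\tfrac32;1-e^{-u})=\sqrt u\,(1+\tfrac{11}{96}u+\cdots)\, .
\end{align*}
Separating the even and odd parts in $\sqrt u$, we have
\begin{equation}\label{eq:AB}
R_1(u)=\frac{A(u)-2\sqrt u\,B(u)}{\sqrt2\,\pi}\, ,\qquad
A=\mu+\Big(\frac{3\mu}{16}+\frac1\mu\Big)u+\cdots\, ,\qquad B=1+\frac5{24}u+\cdots\, .
\end{equation}

\section{From the contour to modular forms}
\label{sec:modularity}

Let $q=e^{2\pi i\tau}$. The group $\Gamma_0^*(50)$ has the Hauptmodul \cite{CN}
\[
h_{50}=\frac{\eta(2\tau)\,\eta(25\tau)}{\eta(\tau)\,\eta(50\tau)}-1+\frac{\eta(\tau)\,\eta(50\tau)}{\eta(2\tau)\,\eta(25\tau)}\, .
\]
The modular objects of \cite{BGK} are
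\begin{gather*}
t_{50}=\frac{(1-h_{50})(3+h_{50})^2}{5\,(1-h_{50}-h_{50}^2)}\, ,\qquad f_{50}(\tau)=5f(\tau)-20f(2\tau)\, ,\\
F_{50}=\frac{t_{50}(1-t_{50})(7+20\,t_{50}+25\,t_{50}^2)}{2\,(1-5\,t_{50})^4}\,f_{50}\, ,\qquad
g_{50}=-\frac{5\,t_{50}(1-t_{50})}{(1-5\,t_{50})^2}\,f_{50}\, .
\end{gather*}
It is easier to work with $\sigma=5\tau$ and a larger group.

\subsection*{A subgroup of index five}
Reduction modulo $5$ maps $G$ to $\mathrm{PGL}_2(\mathbb F_5)\cong\mathfrak S_5$. The diagonal and antidiagonal matrices form a subgroup of order $8$, which fixes one of the five letters. Label the letters by $\mathbb Z/5$ so that this one is $0$ and $T$ acts by $j\mapsto j+1$. Then $\operatorname{diag}(-1,1)$ acts by $j\mapsto-j$ and commutes with $W$. The involution $W$ fixes $0$, and it is a transposition because its determinant $2$ is not a square. So $W$ exchanges $\pm1$ or $\pm2$. In the first case $TW$ would have order six, so $W$ exchanges $\pm2$.

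Let $\Delta\subset G$ be the stabilizer of $0$. By Schreier's lemma it is generated by $T^5$, the involutions $V_j=T^jWT^{-j}$ with $|j|\le1$, and $U=T^{-2}WT^{-2}$. The relation $(TW)^4=1$ gives $U=V_{-1}V_0V_1$. Hence
\[
\Delta=\langle\,T^5,\ V_{-1},\ V_0,\ V_1\,\rangle\, .
\]
In the coordinate $\sigma$, the elements of $\Gamma_0(50)$ and the Atkin--Lehner involution $W_2$ become elements of $G$ that are diagonal modulo $5$, and $W_{25}$ becomes an antidiagonal one. So we may regard $\Gamma_0^*(50)$ as a subgroup of $\Delta$. The character $\chi$ of $G$ with kernel $\Gamma_0(2)$ is then trivial on $\Gamma_0(50)$ and on $W_{25}$, and it is $-1$ on $W_2$.

The elements $T$, $TW$, $W$ have cycle types $(5)$, $(4,1)$, $(2,1,1,1)$. Hence $\Delta$ has genus zero and one cusp, and it has a unique Hauptmodul $t(\sigma)$ for which $1/t_2$ is a constant multiple of $t(1-t)^4$. The critical point $t=1/5$ must lie over $1/t_2=256$, which fixes the constant:
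\begin{equation}\label{eq:modeq}
5^5\,t(1-t)^4=1/t_2\, ,\qquad\text{that is,}\qquad \log P(t(\sigma))=u(\sigma)\, .
\end{equation}
The reflection $\sigma\mapsto-\bar\sigma$ normalizes $\Delta$, so $t$ is real on the imaginary axis. Thus $t\sim\frac15e^{-2\pi i\sigma/5}$ at the cusp. In Appendix~\ref{sec:appendix} we check by $q$-expansions that
\begin{equation}\label{eq:identification}
t(5\tau)=t_{50}(\tau)\, ,\qquad E(5\tau)\,t_{50}^*K_f=2\pi i\,f_{50}(\tau)\,\dd\tau\, .
\end{equation}
Put $v(\sigma)=(1,\sigma,\sigma^2)^{\mathsf T}$. It follows that for $\phi=f,F,g$
\[
\Omega_\phi\,:=\,(2\pi i)^2\,v(\sigma)\,E(\sigma)\,t^*K_\phi\,=\,(2\pi i)^3\,v(5\tau)\,\phi_{50}(\tau)\,\dd\tau\, .
\]
These differentials decay exponentially at the cusps, and they can have poles only where $t=1/5$. For $\gamma\in\Delta$ they satisfy $\gamma^*\Omega_\phi=M_\gamma\Omega_\phi$, where $M$ is the representation of $G$ defined by $(vE)\circ\gamma=M_\gamma\,vE$. Explicitly,
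\[
M_T=\begin{pmatrix}1&0&0\\1&1&0\\1&2&1\end{pmatrix},\qquad
M_W=\begin{pmatrix}0&0&-2\\0&1&0\\-\frac12&0&0\end{pmatrix}.
\]
This representation preserves $\Lambda=2\mathbb Z\oplus\mathbb Z\oplus\mathbb Z$, and the $(-1)$-eigenspace of $M_W$ is spanned by $\bn=(2,0,1)^{\mathsf T}$. A cocycle is a map $r$ with $r(\gamma\gamma')=r(\gamma)+M_\gamma r(\gamma')$. An example is the coboundary $r_{\mathrm b}(\gamma)=(M_\gamma-1)(0,0,1)^{\mathsf T}$. For $\gamma=(\gamma_{kl})\in\Gamma_0^*(50)$, scaled to have determinant one, it equals
\[
r_{\mathrm b}(\gamma)=\chi_\gamma\,\big(\tfrac1{25}\gamma_{21}^2,\ \tfrac15\gamma_{11}\gamma_{21},\ \gamma_{11}^2\big)^{\mathsf T}-(0,0,1)^{\mathsf T}\, .
\]

\subsection*{The lift of $\boldsymbol{C}$}
Let $\sigma_\pm=\pm2+\sigma_0$. The set where $P>1$ consists of five arcs, which are distinguished by their directions at infinity. By \eqref{eq:modeq} and $t\sim\frac15e^{-2\pi i\sigma/5}$, the function $t$ maps the vertical ray above $\sigma_+$ onto the lower half of $C$, and the ray above $\sigma_-$ onto the upper half. Moreover $U$ maps the vertical segment below $\sigma_+$ onto the ray above $\sigma_-$. So \emph{the vertical line from $2+i\infty$ down to $2$ is a lift of $C$.}

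In particular the fiber $t=1/5$ is the orbit $\Delta\sigma_+=\Delta\sigma_-$, on which $\Delta$ acts freely. It does not contain the points $j+\sigma_0$ with $|j|\le1$, since these are fixed by $V_j$.

\begin{theorem}\label{thm:cusps}
There are cocycles $r_\pm:\Gamma_0^*(50)\to\mathbb Z^3$ such that, for all $\gamma\in\Gamma_0^*(50)$ and all contours avoiding the poles,
\[
(2\pi i)^3\int_\infty^{\gamma\infty}\begin{pmatrix}1\\5\tau\\25\tau^2\end{pmatrix}(f_{50},F_{50},g_{50})\,\dd\tau
\,\equiv\,(r_+,r_-,r_{\mathrm b})(\gamma)
\begin{pmatrix}\omega_+&\eta_+&\alpha_+\\ \omega_-&\eta_-&\alpha_-\\ \omega_{\mathrm b}&\eta_{\mathrm b}&\alpha_{\mathrm b}\end{pmatrix}
\]
modulo $\big(0,0,\frac12(2\pi i)^2\sqrt5\,\mathbb Z^3\big)$. The constants are
\begin{gather*}
(\omega_+,\eta_+,\alpha_+)=-\tfrac14\,(w_+,e_+,a_+)\, ,\qquad
(\omega_-,\eta_-,\alpha_-)=-\tfrac1{10}\,(w_-,e_-,a_-)\, ,\\
(\omega_{\mathrm b},\eta_{\mathrm b},\alpha_{\mathrm b})=\big(0,\ 0,\ \tfrac1{10}(2\pi i)^2\sqrt5\big)\, .
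\end{gather*}
\end{theorem}

\begin{proof}
We prove the statement for all $\gamma\in\Delta$. Fix $\phi=f$, $F$ or $g$, and let $p_\pm$ denote $w_\pm$, $e_\pm$ or $a_\pm$ accordingly. Put $\beta=\frac12(2\pi i)^2\sqrt5$ if $\phi=g$, and $\beta=0$ otherwise.

\emph{Residues.} Near $\sigma_-$ use the coordinate $\xi$ and write $\sigma'=\sigma+2$. The functions $\sigma'E$ and $(1-2\sigma'^2)E$ are even in $\xi$. By \eqref{eq:kernels} their products with $K_\phi$ have no residue. By \eqref{eq:AB},
\[
(1+2\sigma'^2)\,E=E(\sigma')-E(W\sigma')=-\frac{4}{\sqrt2\,\pi}\,\big(\xi+\tfrac5{24}\xi^3+\cdots\big)\, ,
\]
and the product of this function with $(2\pi i)^2K_\phi$ has residue $2\kappa$ for $\phi=g$ and $0$ otherwise. Together these give
\begin{equation}\label{eq:residue}
\oint_{\sigma_-}\Omega_\phi\,=\,\beta\,M_T^{-2}\,\bn\, .
\end{equation}
All poles are $\Delta$-translates of $\sigma_-$. So $I_\phi(\gamma)=\int_\infty^{\gamma\infty}\Omega_\phi$ is a well-defined cocycle with values in $\mathbb C^3/\beta\Lambda$, and $I_\phi(T^5)=0$.

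\emph{Three unknowns.} Let $L_0$ be the vertical line from $i\infty$ to $0$, with a small detour to the left of $\sigma_0$. For $|j|\le2$ put
\[
L_j=L_0+j\, ,\qquad J_j=M_T^{-j}\int_{L_j}\Omega_\phi=(2\pi i)^2\int_{L_j}v(\sigma-j)\,E(\sigma)\,t^*K_\phi\, .
\]
\begin{center}
\begin{tikzpicture}[scale=1.7]
\fill[black!10] (1,1.4) -- (1,0.807) arc (90:270:0.1) -- (1,0) arc (180:0:0.25) arc (180:0:0.25) -- (2,0.607) arc (270:90:0.1) -- (2,1.4) -- cycle;
\draw (-2.4,0) -- (2.4,0);
\foreach \x in {-2,-1,0,1,2}{
  \draw (\x,1.4) node[above] {$L_{\x}$} -- (\x,0.807) arc (90:270:0.1) -- (\x,0) node[below] {$\x$};
  \fill (\x,0.707) circle (0.022);}
\draw (1,0) arc (180:0:0.25) arc (180:0:0.25);
\node[below] at (1.5,0) {$\frac32$};
\node[right] at (2,0.707) {$\sigma_+$};
\node[right] at (-2,0.707) {$\sigma_-$};
\end{tikzpicture}
\end{center}
For $|j|\le1$ the detour is irrelevant and $V_j$ reverses the line. Hence $M_WJ_j=-J_j$, and there are numbers $\lambda_{-1},\lambda_0,\lambda_1$ with
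\[
J_j=\lambda_j\,\bn\, ,\qquad I_\phi(V_j)=\lambda_j\,M_T^j\,\bn\qquad(|j|\le1)\, .
\]

\emph{Three equations.} The shaded quadrilateral with vertices $\infty,1,\frac32,2$ contains no pole. Its sides are $L_1$, $V_1L_0$, $V_1V_0L_{-1}$ and $L_2$. With $N=M_T^{-1}M_W$, Cauchy's theorem gives
\[
J_2=-(\lambda_1N+\lambda_0N^2+\lambda_{-1}N^3)\,\bn
=\lambda_1\begin{pmatrix}2\\-2\\3\end{pmatrix}+\lambda_0\begin{pmatrix}-6\\4\\-3\end{pmatrix}+\lambda_{-1}\begin{pmatrix}6\\-2\\1\end{pmatrix}.
\]
Since $L_2$ is a lift of $C$, the last two rows of \eqref{eq:derivatives} at $s=0$ say that
\begin{align}
p_+&=(0,1,0)\,J_2=4\lambda_0-2\lambda_1-2\lambda_{-1}\, ,\label{eq:one}\\
p_-&=\tfrac54\,(1,0,-2)\,J_2=5\lambda_{-1}-5\lambda_1\, .\label{eq:two}
\end{align}

For the third equation, note that the values $t(\sigma+j)$ with $|j|\le2$ are the five roots of \eqref{eq:modeq}. The product of $t/(1-t)$ over these roots is $-1$, so the five translates of $t^*K_f$ add up to zero. The same holds for $K_g$ and $K_F$, because $\dd\log P=\dd u$ is invariant under $T$ and hence $D$ commutes with translation. Therefore $\sum_jJ_j=0$. The element $U$ maps $L_2$ to the reversal of $L_{-2}$, but with the detour on the right. So \eqref{eq:residue} gives $J_{-2}=-M_WJ_2+\beta\bn$, and the first component of $\sum_jJ_j=0$ becomes
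\begin{equation}\label{eq:three}
10\,(\lambda_1-\lambda_0+\lambda_{-1})+2\beta=0\, .
\end{equation}
The solution of \eqref{eq:one}--\eqref{eq:three} is
\begin{equation}\label{eq:lambda}
\lambda_j\,=\,\frac{2-|j|}4\,p_+-\frac j{10}\,p_--\frac\beta5\, .
\end{equation}

\emph{The cocycles.} By \eqref{eq:nonzero} we can write $I_f=\omega_+r_++\omega_-r_-$ with maps $r_\pm:\Delta\to\mathbb R^3$. They are cocycles because the matrices $M_\gamma$ are real. They vanish on $T^5$, as does $r_{\mathrm b}$. By \eqref{eq:lambda} for $\phi=f$, and by the definition of $r_{\mathrm b}$,
\[
r_+(V_j)=(|j|-2)\,M_T^j\bn\, ,\qquad r_-(V_j)=j\,M_T^j\bn\, ,\qquad r_{\mathrm b}(V_j)=-M_T^j\bn\, .
\]
So $r_\pm$ take values in $\Lambda\subset\mathbb Z^3$. For each $\phi$, equation \eqref{eq:lambda} now says that the cocycles $I_\phi$ and $-\frac14p_+r_+-\frac1{10}p_-r_-+\frac15\beta\,r_{\mathrm b}$ agree on the generators of $\Delta$. Hence they agree modulo $\beta\Lambda$ on all of $\Delta$.
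\end{proof}

\begin{theorem}\label{thm:CM}
Let $\tau_\pm=\pm\frac25+i\frac{\sqrt2}{10}$. With all integrals taken along the straight line,
\begin{align*}
b&=(2\pi i)^3\int_{\tau_-}^{\tau_+}f_{50}(\tau)\,\dd\tau\, ,\\
c&=\lim_{\epsilon\downarrow0}\bigg((2\pi i)^3\int_{\tau_-}^{\tau_+}g_{50}\big(\tau+i\tfrac{\sqrt2}5\epsilon\big)\,\dd\tau
+2\pi i\sqrt5\,\Big(\frac1\epsilon+\log\big(-5\,t_{50}'(\tau_-)\,t_{50}'(\tau_+)\,\epsilon^2\big)\Big)\bigg)\, ,\\
d&=\lim_{\epsilon\downarrow0}\bigg((2\pi i)^3\int_{\tau_-}^{\tau_+}F_{50}\big(\tau+i\tfrac{\sqrt2}5\epsilon\big)\,\dd\tau
-2\pi i\sqrt5\,\Big(\frac{\epsilon^{-3}+1}{5\,t_{50}'(\tau_-)\,t_{50}'(\tau_+)}+\frac{257}{480}\Big)\bigg)\, .
\end{align*}
The derivatives that occur here are
\[
t_{50}'(\tau_\pm)=\mp\frac{\Gamma(\frac18)^2\,\Gamma(\frac38)^2}{2\sqrt{10}\,\pi^2}\, .
\]
\end{theorem}

\begin{proof}
We let $s\downarrow0$ in the first row of \eqref{eq:derivatives}. The two halves of $C$ lift to the vertical rays above $\tau_\pm=\sigma_\pm/5$. The three forms are holomorphic for $\operatorname{Im}\tau>\sqrt2/10$ and vanish at $i\infty$, so the two rays may be replaced by the segment joining their endpoints. Since $R_1$ is bounded and $K_f$ is regular on $C$, dominated convergence gives the formula for $b$.

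For $c$ and $d$ we cut $C$ at $\xi=\pm x$, where $x^2$ is the value of $u$ at $\sigma=(1+2\epsilon)\sigma_0$. The cuts lift to the points $\tau_\mp+i\frac{\sqrt2}5\epsilon$. As $s\downarrow0$, the part $|\xi|\ge x$ of the integral therefore tends to the integral in the theorem.

To relate $x$ and $\epsilon$, observe that $E(W\sigma)=(1+2\epsilon)^2E(\sigma)$ at this point. As $W$ changes the sign of $y_2$, equation \eqref{eq:Elocal} yields $1+2\epsilon=(\mu y_1+y_2)/(\mu y_1-y_2)$, or
\begin{equation}\label{eq:eps}
1+\frac1\epsilon\,=\,\frac{\mu\,y_1}{y_2}\,=\,\frac\mu x\,\Big(1-\frac{x^2}{48}+O(x^4)\Big)\, .
\end{equation}
In particular $x\sim\mu\epsilon$. With $1-5t\sim-i\sqrt{8/5}\,\xi$ this gives $t_{50}'(\tau_\pm)=\mp2\mu/\sqrt5$, as claimed, and so $-5\,t_{50}'(\tau_-)\,t_{50}'(\tau_+)=4\mu^2$. Applying $k\mapsto k^3-3k^2+3k$ to \eqref{eq:eps} we also get
\begin{equation}\label{eq:eps3}
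\frac{\epsilon^{-3}+1}{3\mu^2}\,=\,\frac\mu{3x^3}-\frac1{x^2}+\Big(\frac1\mu-\frac\mu{48}\Big)\frac1x+\frac1{24}+O(x)\, .
\end{equation}

It remains to compute the inner parts. By \eqref{eq:kernels} and \eqref{eq:AB} they are, with $u=s+\xi^2$ and the detour around $\xi=0$ understood,
\begin{align*}
Z_g&=\kappa\int_{-x}^x\big(\sqrt u\,B(u)-\tfrac12A(u)\big)\big(\xi^{-2}+O(1)\big)\,\dd\xi\, ,\\
Z_F&=\tfrac34\kappa\int_{-x}^x\big(\sqrt u\,B(u)-\tfrac12A(u)\big)\big(\xi^{-4}-\tfrac5{24}\xi^{-2}+O(1)\big)\,\dd\xi\, .
\end{align*}
Write $\simeq$ for equality up to a term whose limit for $s\downarrow0$ is $O(x)$. In the terms with $A$ we may put $s=0$ and integrate the Laurent series. In the terms with $B$, the factor multiplying $\sqrt u$ has the polar part $B(s)\,\xi^{-2}$ for $g$ and $B(s)\,\xi^{-4}+O(s)\,\xi^{-2}$ for $F$, and its regular part contributes $\simeq0$. The primitives $\operatorname{arsinh}(\xi/\sqrt s)-\sqrt u/\xi$ and $-u^{3/2}/(3s\xi^3)$ show that
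\[
\int_{-x}^x\frac{\sqrt{s+\xi^2}}{\xi^2}\,\dd\xi=\log\frac{4x^2}s-2+O(s)\, ,\qquad
\int_{-x}^x\frac{\sqrt{s+\xi^2}}{\xi^4}\,\dd\xi=-\frac2{3s}-\frac1{x^2}+O(s)
\]
for fixed $x$. Using $B(s)=1+\frac5{24}s+\cdots$, and then \eqref{eq:eps} and \eqref{eq:eps3}, we find
\begin{align*}
Z_g&\simeq\kappa\,\Big(\frac\mu x+\log\frac{4x^2}s-2\Big)
\simeq\kappa\,\Big(\frac1\epsilon+\log(4\mu^2\epsilon^2)-\log s-1\Big)\, ,\\
Z_F&\simeq\frac{3\kappa}4\,\Big(\frac\mu{3x^3}+\Big(\frac1\mu-\frac\mu{48}\Big)\frac1x-\frac1{x^2}-\frac2{3s}-\frac5{36}\Big)
\simeq\kappa\,\Big(\frac{\epsilon^{-3}+1}{4\mu^2}-\frac1{2s}-\frac{13}{96}\Big)\, .
\end{align*}
The terms that diverge with $s$ are exactly those in \eqref{eq:firstrow}. Comparing the remaining terms and letting $\epsilon\downarrow0$ gives the formulas for $c$ and $d$, since $\frac{13}{96}+\frac25=\frac{257}{480}$.
\end{proof}

\section{Outlook}

\subsection*{Single integrals between cusps}
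Equation \eqref{eq:lambda} expresses each of the six numbers in Theorem~\ref{thm:cusps} by one integral, with no ambiguity from residues:
\[
p_+=(2\pi i)^3\int_\infty^0\phi_{50}\,\dd\tau+\tfrac25\beta\, ,\qquad
p_-=\tfrac52\,(2\pi i)^3\int_{1/5}^{-1/5}\phi_{50}\,\dd\tau\, .
\]
The paths consist of vertical lines, joined at $i\infty$ in the second case. For $\phi=f$ the first formula reads $w_+=20\pi^2L(f,1)$. These expressions may be convenient for studying the conjectural height formula of \cite{Thesis}, which we do not address.

\subsection*{Other families}
Cauchy's beta integral applies equally to $t^k(1-t)^l$, with the contour $t=e^{il\theta}\sin k\theta/\sin(k+l)\theta$. We therefore expect the same shortcut for the other hypergeometric families tabulated in \cite{BGK}. We have not worked out these cases.

\appendix

\section{Comparison of $q$-expansions}
\label{sec:appendix}

We prove \eqref{eq:identification}. By \eqref{eq:modeq}, the function $Y=5\,t(5\tau)$ is the unique solution $q^{-1}+O(1)$ of $Y(Y-5)^4=q^{-5}+104+O(q^5)$. This gives
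\[
Y=q^{-1}+4+2q-4q^2+7q^3+12q^4+O(q^5)\, .
\]
The same expansion results from
\[
5\,t_{50}=h_{50}+4-\frac5{h_{50}^2+h_{50}-1}\, ,\qquad h_{50}=q^{-1}+2q+q^2+2q^3+2q^4+O(q^5)\, .
\]
Comparing covolumes shows that $\Gamma_0^*(50)$ has index $\frac{90}4\big/\frac{15}2=3$ in $\Delta$. So $Y$ and $5\,t_{50}$ both have degree three on the modular curve of $\Gamma_0^*(50)$, and both have a simple pole at $\infty$. Their difference has at most four poles and a zero of order at least five. Hence it vanishes.

Next consider
\[
E(5\tau)\ q\frac{\dd}{\dd q}\log\frac Y{Y-5}\,=\,5q-15q^2+35q^3-55q^4+O(q^6)\, .
\]
The logarithmic derivative can have only simple poles, at the points with $t=0$ or $t=1$, and $E$ vanishes there. So this is a cusp form of weight four for $\Gamma_0^*(50)$ with character $\chi$. The formula
\[
f=\frac{\eta(5\tau)^{10}}{\eta(\tau)\,\eta(25\tau)}+5\,\eta(\tau)^2\,\eta(5\tau)^4\,\eta(25\tau)^2
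\]
from \cite{BKSZ} shows that $f|_4W_{25}=f$. Also $W_2$ exchanges $f(\tau)$ and $4f(2\tau)$. Thus $f_{50}$ is a cusp form with the same character, and its expansion agrees with the one above up to $O(q^6)$. The difference of the two forms vanishes to order at least six at the four Atkin--Lehner images of $\infty$, and it vanishes at the other eight cusps of $\Gamma_0(50)$. This gives at least $32$ zeros, whereas a non-zero form of weight four on $\Gamma_0(50)$ has $4\cdot90/12=30$. So the two forms are equal.

\end{document}
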